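\documentclass[a4paper,12pt,oneside]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem*{Thm}{Theorem}
\newtheorem*{Cor}{Corollary}
\newtheorem{Lem}{Lemma}
\newtheorem{Pro}{Proposition}

\theoremstyle{remark}
\newtheorem*{Rems}{Remarks}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}

\newcommand{\R}{\mathbb{R}}
\newcommand{\SU}{\mathit{SU}}
\newcommand{\SO}{\mathit{SO}}
\newcommand{\fr}{\mathfrak}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}

\begin{document}
\title[Weak amenability of Fourier algebras]
{A short proof of Losert's theorem on weak amenability of Fourier algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction and Main results}\label{intro}

Consider a commutative Banach algebra $A$ and its dual space $A'$, on which $A$
acts from either side by
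$\langle aT,b\rangle=\langle Ta,b\rangle=\langle T,ab\rangle$.
A derivation $D:A\to A'$ is a linear map obeying the rule $D(ab)=aD(b)+D(a)b$.
Since the two actions agree, all inner derivations vanish. So $A$ is
\emph{weakly amenable} precisely when $0$ is the only bounded derivation
$A\to A'$.

We give a short proof of the following result of Losert \cite{Lo} on the
Fourier algebra $A(G)$ of a locally compact group $G$.

\begin{Thm}
A connected locally compact group with weakly amenable Fourier algebra is
abelian. More generally, whenever the identity component $G^0$ of a locally
compact group $G$ is non-abelian, there is a non-zero bounded derivation
$A(G)\to A(G)'$.
\end{Thm}

\begin{Cor}
For every locally compact group $G$, weak amenability of $A(G)$ is equivalent
to commutativity of $G^0$.
\end{Cor}

\medskip\noindent
{\bf Some History}\\
Weak amenability goes back to \cite{BCD}. The first Fourier algebra known to
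lack this property was $A(\SO(3))$, due to Johnson \cite{J}. Compact groups
were then dealt with in \cite{Pl} and \cite{FSS}. The Corollary was conjectured
by Forrest and Runde \cite{FR}. Choi and Ghandehari constructed derivations for
the $ax+b$ group and the reduced Heisenberg group \cite{CG1}, and for the
Heisenberg group \cite{CG2}. Lee, Ludwig, Samei and Spronk \cite{LLSS} settled
the case of Lie groups, using spectral synthesis for the anti-diagonal of
$G\times G$ and the Plancherel theory of a list of low-dimensional groups.

The general case is due to Losert \cite{Lo}. He determines the possible
closures of the images of these low-dimensional groups in a locally compact
group, and treats the resulting families one at a time. For several of them
this involves computing the dual convolution and building a special Banach
module.

\begin{proof}[Proof of the Corollary]
The Theorem gives one implication. The other one, that $A(G)$ is weakly
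amenable when $G^0$ is abelian, is \cite[Th.\,3.3]{FR}.
\end{proof}

\begin{proof}[Outline of Proof of the Theorem]
If $G^0$ is non-abelian, there is a locally injective homomorphism
$\varphi:H\to G$, where $H$ is $\SU(2)$ or a non-abelian semidirect product
$\R^n\rtimes\R$ (Section~\ref{mini}). We differentiate along a one-parameter
subgroup of $\varphi(H)$ and integrate against a \emph{finite} measure $\mu$ on
$H$:
\[
\langle Du,v\rangle=\int_H(\partial u\cdot v)\circ\varphi\;d\mu .
\]
This is a non-zero derivation as soon as it is bounded (Section~\ref{deriv}).
For $\SU(2)$, boundedness is Johnson's estimate (Section~\ref{comp}). For
$\R^n\rtimes\R$ we show that coefficients of a unitary representation have,
locally in $L^2$, half a derivative in the commutator directions
(Section~\ref{semi}). This follows from the spectral theorem for $\R^n$ and the
Cauchy--Schwarz inequality.

Derivations of the form $\int\partial u\cdot v$ come from \cite{J} and
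\cite{CG1}. An integrable weight was introduced, in the setting of the
anti-diagonal, in \cite[Sec.\,2.1]{LLSS}. The new ingredient is
Lemma~\ref{half}, which covers all the non-compact cases at once. It concerns
only the restriction of a representation of $G$ along $\varphi$, so the closure
of $\varphi(H)$ plays no role. Neither do the unitary dual of $\R^n\rtimes\R$,
dual convolution, or spectral synthesis.
\end{proof}

\noindent
{\bf Notations}\\
Homomorphisms are continuous, and $e$ is the unit of any group. We write
$\lambda$ for the left regular representation of $G$ and $(\,\cdot\mid\cdot\,)$
for the inner product of $L^2(G)$. We need the following facts from \cite{E}.
The algebra $A(G)$ consists of the functions $u(g)=(\lambda(g)\xi\mid\eta)$
with $\xi,\eta\in L^2(G)$. Its norm $\norm u$ is the infimum of
$\norm\xi\norm\eta$ over all such expressions; in particular
$\norm u_\infty\le\norm u$. It is a Banach algebra under pointwise
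multiplication and separates the points of $G$. Complex conjugation, left
translations and right translations are isometries of $A(G)$.

On $\R^n$ we use the Euclidean norm $\abs x$ and the corresponding operator
norm for matrices. The Fourier transform is
$\widehat F(\chi)=(2\pi)^{-n}\int F(x)e^{-ix\cdot\chi}\,dx$.

\section{Minimal non-abelian connected groups}\label{mini}

Only two kinds of groups will be needed:
\begin{equation}\tag{$\mathcal M$}\label{list}
\SU(2),\qquad\qquad \R^n\rtimes_M\R\quad(n\ge1,\ 0<\norm M\le\tfrac13).
\end{equation}
Here $M$ is a real $n\times n$ matrix, and $t\in\R$ acts on $\R^n$ by $e^{tM}$.
The bound on $\norm M$ is just a normalization, obtained by rescaling $t$.

The next lemma is a coarser version of \cite[Prop.\,3.1]{LLSS} and
\cite[Lemma\,1]{Lo}. We derive it from standard Lie theory \cite{Kn} and the
local splitting theorem of Iwasawa and Yamabe (\cite[Th.\,11]{I}, \cite{Y}; see
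also \cite[Th.\,4.1]{HK}), which reads as follows.

\emph{In a connected locally compact group, $e$ has arbitrarily small
neighbourhoods $KC$, where $K$ is a compact normal subgroup, $C$ is a local Lie
group commuting elementwise with $K$, and multiplication $K\times C\to KC$ is a
homeomorphism.}

\begin{Lem}\label{struct}
If $G$ is connected, locally compact and non-abelian, then some group $H$ in
\eqref{list} admits a homomorphism $\varphi:H\to G$ that is injective near $e$.
\end{Lem}

\begin{proof}
Take $KC$ so small that it misses some commutator of $G$. Then $G/K$ is
non-abelian. Let $L$ be the simply connected Lie group locally isomorphic to
$C$. The local isomorphism extends to a homomorphism $j:L\to G$, injective near
$e$. The subgroup $Kj(L)$ is a neighbourhood of $e$, so it equals $G$. Thus $L$
maps onto $G/K$, and the Lie algebra $\fr l$ of $L$ is non-abelian.

Let $\fr h$ be a non-abelian subalgebra of $\fr l$ of least dimension. Suppose
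first that $[\fr h,\fr h]\ne\fr h$. A hyperplane of $\fr h$ containing
$[\fr h,\fr h]$ is an ideal, and it is abelian by minimality. Hence $\fr h$ is
the Lie algebra of some $\R^n\rtimes_M\R$ in \eqref{list}.

Now suppose that $[\fr h,\fr h]=\fr h$. By Levi's theorem and minimality,
$\fr h$ is semisimple. Let $\fr h=\fr k\oplus\fr p$ be a Cartan decomposition.
If $0\ne Y\in\fr p$, then $\ad Y$ is non-zero and diagonalizable over $\R$, so
$[Y,X]=aX$ for some $X\neq0$ and some real $a\ne0$. Then $X,Y$ span a
two-dimensional non-abelian subalgebra, contrary to minimality. So $\fr h$ is
compact semisimple. It therefore contains the copy of $\fr{su}(2)$ attached to
a root, and by minimality $\fr h\cong\fr{su}(2)$.

In both cases $\fr h$ is the Lie algebra of a group $H$ in \eqref{list}. As $H$
is simply connected, the inclusion $\fr h\subseteq\fr l$ integrates to a
homomorphism $H\to L$, injective near $e$. Compose it with $j$.
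\end{proof}

\section{Derivations from one-parameter subgroups}\label{deriv}

From here on, $G$ is any locally compact group. Given a non-trivial
homomorphism $\gamma:\R\to G$, put $(\tau_su)(g)=u(\gamma(s)g)$. The $\tau_s$
form a one-parameter group of isometric automorphisms of $A(G)$. This group is
strongly continuous, because $\tau_s$ replaces $\eta$ by
$\lambda(\gamma(-s))\eta$ in $u=(\lambda(\cdot)\xi\mid\eta)$. Let
\[
\partial u=\lim_{s\to0}\frac{\tau_su-u}{s}\qquad(\text{limit in }A(G))
\]
be its generator, and let $\cA$ be the domain of $\partial$. As for any such
group, $\cA$ is a dense subalgebra and
$\partial(u_1u_2)=u_1\,\partial u_2+u_2\,\partial u_1$ on $\cA$.

\begin{Lem}\label{crit}
Let $\varphi:H\to G$ be a homomorphism from a Lie group $H$, and let $\mu$ be a
finite positive Borel measure on $H$ whose support contains $e$. Suppose that
for some constant $c$,
\begin{equation}\label{bound}
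\Bigl|\int_H(\partial u\cdot\bar v)\circ\varphi\;d\mu\Bigr|
\le c\,\norm u\,\norm v\qquad(u\in\cA,\ v\in A(G)).
\end{equation}
Then there is a non-zero bounded derivation $A(G)\to A(G)'$.
\end{Lem}

\begin{proof}
The formula $\langle Du,v\rangle=\int_H(\partial u\cdot v)\circ\varphi\,d\mu$
defines a derivation $D:\cA\to A(G)'$. By \eqref{bound} we have
$\norm{Du}\le c\norm u$, so $D$ extends to a bounded derivation on $A(G)$.

Since $A(G)$ separates points and $\gamma$ is non-trivial, the group $(\tau_s)$
is non-trivial. Hence $\partial u\ne0$ for some $u\in\cA$. Right translations
commute with the $\tau_s$, so we can arrange that $\partial u(e)\ne0$. Then
\[
\langle Du,\overline{\partial u}\rangle
=\int_H\abs{\partial u\circ\varphi}^2\,d\mu>0 .\qedhere
\]
\end{proof}

\section{The group $\SU(2)$}\label{comp}

The computation in this section is Johnson's \cite{J}, in essentially the form
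given in \cite[Sec.\,3]{CG1}.

\begin{Pro}\label{su2}
If there is a homomorphism $\varphi:\SU(2)\to G$ that is injective near $e$,
then there is a non-zero bounded derivation $A(G)\to A(G)'$.
\end{Pro}

\begin{proof}
Put $r_s=\diag(e^{is},e^{-is})$ and $\gamma(s)=\varphi(r_s)$, and let $\mu$ be
normalized Haar measure on $\SU(2)$. Decompose $\lambda\circ\varphi$ as a
direct sum of irreducible representations $\pi_j$ of dimensions $d_j$. The
eigenvalues of $\pi_j(r_s)$ have the form $e^{ims}$ with $\abs m<d_j$, so
\[
\norm{\pi_j(r_s)-1}\le d_j\abs s .
\]
Let $u=(\lambda(\cdot)\xi\mid\eta)\in\cA$ and
$v=(\lambda(\cdot)\xi'\mid\eta')$. Denoting the components of vectors by
subscripts, we have uniformly convergent expansions
\[
(\tau_su-u)\circ\varphi
=\sum_j\bigl(\pi_j(\cdot)\xi_j\mid(\pi_j(r_{-s})-1)\eta_j\bigr),
\qquad
v\circ\varphi=\sum_k\bigl(\pi_k(\cdot)\xi'_k\mid\eta'_k\bigr).
\]
By Schur's orthogonality relations \cite[Ch.\,5]{Fo}, coefficients of
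inequivalent irreducible representations are orthogonal in $L^2(\mu)$, and
$(\pi_j(\cdot)a\mid b)$ has $L^2(\mu)$-norm $d_j^{-1/2}\norm a\norm b$. So the
inner product of the $j$-th term of the first sum with the $k$-th term of the
second vanishes unless $d_j=d_k$, and in any case its modulus is at most
$\abs s\,\norm{\xi_j}\norm{\eta_j}\norm{\xi'_k}\norm{\eta'_k}$. Summing over
$j$ and $k$ gives
\[
\Bigl|\int\bigl((\tau_su-u)\,\bar v\bigr)\circ\varphi\;d\mu\Bigr|
\le\abs s\,\norm\xi\norm\eta\norm{\xi'}\norm{\eta'} .
\]
Dividing by $\abs s$ and letting $s\to0$, we obtain \eqref{bound} with $c=1$.
Now apply Lemma~\ref{crit}.
\end{proof}

\section{The groups $\R^n\rtimes\R$}\label{semi}

Let $H=\R^n\rtimes_M\R$ be as in \eqref{list}, and let $\varphi:H\to G$ be a
homomorphism. We write $\varphi(x,t)=\beta(x)\alpha(t)$, with homomorphisms
$\beta:\R^n\to G$ and $\alpha:\R\to G$ satisfying
\begin{equation}\label{comm}
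\alpha(t)\beta(x)\alpha(-t)=\beta(e^{tM}x).
\end{equation}
Put $B=-M^{\mathsf T}$, so that $e^{tB}$ is the dual action on frequencies. An
orbit of this action passes near a point $\chi$ with speed about $\abs{B\chi}$,
so it cannot stay there for long.

\begin{Lem}\label{time}
For all $\chi,\omega\in\R^n$, the Lebesgue measure $\abs S$ of the set
\[
S=\{t\in[0,1]:\abs{e^{tB}\omega-\chi}\le1\}
\]
satisfies $\abs{B\chi}\,\abs S\le5$.
\end{Lem}

\begin{proof}
We may assume that the compact set $S$ is not empty. Put $t_0=\min S$,
$\ell=\max S-t_0$ and $\omega_0=e^{t_0B}\omega$. Both $\omega_0$ and
$e^{\ell B}\omega_0$ lie within distance $1$ of $\chi$. For $0\le s\le1$ we
have $\norm{e^{sB}-1}\le e^{1/3}-1<\frac12$, hence
\[
2\ge\abs{e^{\ell B}\omega_0-\omega_0}
=\Bigl|\int_0^\ell e^{sB}B\omega_0\,ds\Bigr|\ge\frac\ell2\,\abs{B\omega_0}.
\]
Since $\abs{B\chi}\le\abs{B\omega_0}+1$ and $\abs S\le\ell\le1$, the claim
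follows.
\end{proof}

Fix an even smooth function $p\ge0$ on $\R^n$, supported in the unit ball, with
$\int p=1$. Put $f(x)=\int p(\chi)e^{ix\cdot\chi}\,d\chi$. Then $f$ is a real
Schwartz function with $f(0)=1$ and $\widehat f=p$. For $u\in A(G)$ and
$t\in\R$, define a bounded continuous function on $\R^n$ by
\[
u_t(x)=u(\beta(x)\alpha(t)).
\]

\begin{Lem}\label{half}
Every $u\in A(G)$ satisfies
\[
\int_0^1\!\int_{\R^n}\abs{B\chi}\,\bigl|\widehat{fu_t}(\chi)\bigr|^2\,d\chi\,dt
\le5\,\norm p_\infty\norm u^2 .
\]
\end{Lem}

\begin{proof}
By the spectral theorem for unitary representations of $\R^n$
\cite[Ch.\,4]{Fo}, there is a projection-valued measure $E$ on $\R^n$ with
$\lambda(\beta(x))=\int e^{ix\cdot\omega}\,dE(\omega)$. For $\chi\in\R^n$
consider the positive operator
\[
P_\chi=(2\pi)^{-n}\int f(x)\,e^{-ix\cdot\chi}\,\lambda(\beta(x))\,dx
=\int p(\chi-\omega)\,dE(\omega).
\]
Write $u=(\lambda(\cdot)\xi\mid\eta)$ and $\xi_t=\lambda(\alpha(t))\xi$. Then
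$\widehat{fu_t}(\chi)=(P_\chi\xi_t\mid\eta)$, and the Cauchy--Schwarz
inequality for $P_\chi$ gives
\begin{equation}\label{cs}
\bigl|\widehat{fu_t}(\chi)\bigr|^2
\le(P_\chi\xi_t\mid\xi_t)\,(P_\chi\eta\mid\eta).
\end{equation}
We integrate the first factor over $t$ and the second over $\chi$. By
\eqref{comm},
\[
\lambda(\alpha(-t))\,\lambda(\beta(x))\,\lambda(\alpha(t))
=\lambda(\beta(e^{-tM}x))=\int e^{ix\cdot e^{tB}\omega}\,dE(\omega),
\]
and therefore
\[
(P_\chi\xi_t\mid\xi_t)=\int p(\chi-e^{tB}\omega)\,(dE(\omega)\xi\mid\xi).
\]
The measure $(E(\cdot)\xi\mid\xi)$ is positive, of total mass $\norm\xi^2$. So
Fubini's theorem and Lemma~\ref{time} yield
\begin{equation}\label{kato}
\abs{B\chi}\int_0^1(P_\chi\xi_t\mid\xi_t)\,dt\le5\,\norm p_\infty\norm\xi^2
\qquad\text{for every }\chi .
\end{equation}
Also $\int(P_\chi\eta\mid\eta)\,d\chi=\norm\eta^2$, because $\int p=1$.
Together with \eqref{cs} and \eqref{kato}, this bounds the integral in the
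Lemma by $5\norm p_\infty\norm\xi^2\norm\eta^2$. Take the infimum over $\xi$
and $\eta$.
\end{proof}

\begin{Pro}\label{solv}
If $\varphi:\R^n\rtimes_M\R\to G$ is injective near $e$, then there is a
non-zero bounded derivation $A(G)\to A(G)'$.
\end{Pro}

\begin{proof}
Choose a unit vector $y\in\R^n$ with $z=My\ne0$. Then $\gamma(s)=\beta(sz)$ is
non-trivial, and
\begin{equation}\label{dir}
\abs{z\cdot\chi}=\abs{y\cdot B\chi}\le\abs{B\chi}\qquad(\chi\in\R^n).
\end{equation}
Let $\mu$ be the measure $f(x)^2\,dx\,dt$ on $\R^n\times[0,1]\subseteq H$. It
is finite, and its support contains $e$.

Take $u\in\cA$ and $v\in A(G)$. Since $(\tau_su)_t(x)=u_t(x+sz)$, the
directional derivative $\partial_zu_t$ exists and equals the bounded continuous
function $(\partial u)_t$. From
$f\,\partial_zu_t=\partial_z(fu_t)-u_t\,\partial_zf$ we get
\[
\int_H(\partial u\cdot\bar v)\circ\varphi\;d\mu
=\int_0^1\!\int\partial_z(fu_t)\,\overline{fv_t}\,dx\,dt
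-\int_0^1\!\int f\,(\partial_zf)\,u_t\,\overline{v_t}\,dx\,dt .
\]
The last integral has modulus at most
$\norm{f\,\partial_zf}_{L^1}\norm u\norm v$. The functions $fu_t$,
$\partial_z(fu_t)$ and $fv_t$ lie in $L^1\cap L^2(\R^n)$. So by Parseval's
formula the first integral on the right equals
\[
(2\pi)^n\int_0^1\!\int i\,(z\cdot\chi)\,\widehat{fu_t}(\chi)\,
\overline{\widehat{fv_t}(\chi)}\,d\chi\,dt .
\]
By \eqref{dir}, the Cauchy--Schwarz inequality and Lemma~\ref{half} (for $u$
and for $v$), its modulus is at most $5(2\pi)^n\norm p_\infty\norm u\norm v$.
Thus \eqref{bound} holds, and Lemma~\ref{crit} applies.
\end{proof}

\begin{proof}[Proof of the Theorem]
Suppose that $G^0$ is non-abelian. Lemma~\ref{struct}, applied to $G^0$, gives
a group $H$ in \eqref{list} and a homomorphism $H\to G^0\subseteq G$ that is
injective near $e$. By Proposition~\ref{su2} or Proposition~\ref{solv}, there
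is a non-zero bounded derivation $A(G)\to A(G)'$. So $A(G)$ is not weakly
amenable.
\end{proof}

\begin{Rems}
(a) Inequality \eqref{kato} is an elementary instance of smoothness in the
sense of Kato \cite{K}. Gaining half a derivative from the short time that a
fast orbit spends in a bounded set is the idea behind local smoothing for
dispersive equations, see for example \cite{CS}. No result from those papers is
used here.

(b) For the Heisenberg group, the motion group of the plane and the Gr\'elaud
groups, it is observed in \cite{Lo} that the derivatives considered there,
paired by Haar measure, do not map $A(H)$ boundedly into $A(H)'$. This is why
special modules are constructed in that paper. With the finite measure $\mu$
and the direction $z$ chosen above, the dual module suffices in every case.
\end{Rems}

\end{document}
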